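\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,url}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\Nm}{\mathrm N}
\newcommand{\e}{\mathbf e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[The M\"obius function twisted by characters]
{A short proof of the Banks--Shparlinski bounds for the M\"obius function twisted by characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banks and Shparlinski (2018) gave bounds for sums of the M\"obius and von Mangoldt functions twisted by a primitive character with a powerful modulus. We prove these bounds in full, for every modulus $q\ge16$ and with absolute constants. They follow from the zero-free half-plane $\Re s>53/54$, which we establish by shortening the cubic theta argument of OpenAI (2026). The proof needs no zero-density estimate, no recursion and no form of Vinogradov's method.
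\end{abstract}

\maketitle

\section{Introduction}

The M\"obius function $\mu$ is expected to be orthogonal to every sequence of low complexity. Green~\cite{Green} confirmed this for sequences computed from binary digits by circuits of bounded depth. His argument requires an estimate for the first of the sums
\[
M(x,\chi)=\sum_{n\le x}\mu(n)\chi(n),\qquad
\psi(x,\chi)=\sum_{n\le x}\Lambda(n)\chi(n),
\]
when the modulus $q$ of the Dirichlet character $\chi$ is a power of two. Banks and Shparlinski~\cite{BS2} gave stronger bounds for both sums, in a wider range, under the hypothesis
\begin{equation}\label{eq:powerful}
\min_{p\mid q}v_p(q)\ge0.7\gamma,\qquad \gamma=\max_{p\mid q}v_p(q)\ge\gamma_0,
\end{equation}
where $\gamma_0$ is a large absolute constant. Their bounds are those of Theorem~\ref{thm:main} below. Two routes to them have been available.

The original route combines Postnikov's formula, Vinogradov's mean value theorem and the results of~\cite{BS1,Iwan}, and treats three ranges of $\operatorname{Im}s$ separately. There is one step that we have been unable to justify. In Section~5 of the arXiv version of~\cite{BS2}, a power saving for Dirichlet polynomials is drawn from a double sum over $1\le y,z\le\mathfrak q^{s}$, where $\mathfrak q=\prod_{p\mid q}p$. The parameters chosen there give $s=\lfloor\frac54\gamma\log\mathfrak q/\log q\rfloor$. This equals $1$ under~\eqref{eq:powerful}, so the double sum has only $\mathfrak q^2$ terms. (We have not compared the journal version.) The step matters, because for $\log x=(\log q)^{7/3}$ the theorem saves a factor $\exp((\log x)^{5/7+o(1)})$, whereas the Vinogradov--Korobov exponent is $3/5$.

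The second route passes through a zero-free half-plane. OpenAI~\cite{OAI1} proved that Dirichlet $L$-functions have no zeros with $\Re s>7/8$. The first part of that paper reaches $11/12$ using the cubic theta function, the quadratic and sextic large sieves, and a zero detector for a family of Hecke $L$-functions. Another proof with $11/12$ is in~\cite{OAI2}. Ji~\cite{Ji} gave a shorter quartic variant for the zeta function of $\mathbb Q(i)$, which quotes a zero-density theorem. A short proof has also been circulated by Kintali~\cite{Kin}; we have not seen it. The later Alp\"oge--Claude proof of the generalized Riemann hypothesis is described in~\cite{Banks}.

To quote one of these theorems would only move the difficulty elsewhere. Instead we prove a half-plane, by an argument which
\begin{itemize}
\item counts no zeros, and assumes nothing about the zeros of any auxiliary $L$-function;
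\item uses neither the sextic large sieve nor a recursion;
\item has one choice of parameters for all moduli and all heights.
\end{itemize}
Beyond textbook material we quote two results: Patterson's evaluation of the cubic theta function~\cite{Pat} and the quadratic large sieve~\cite{GL,HB}. Neither concerns zeros or the M\"obius function. The framework is that of~\cite[Part~I]{OAI1}, and Section~\ref{sec:outline} says what is borrowed and what is changed.

\section{Main result}

We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$ for a constant $C$. Implied constants are absolute, except in Sections~\ref{sec:tools}--\ref{sec:zerofree}.

\begin{theorem}\label{thm:main}
Let $q\ge16$, $x\ge2$ and $c=1/2000$. Put
\[
Q_1=\exp\bigl((\log q)^{7/3}(\log\log q)^{5/3}\bigr),\qquad
Q_2=\exp\bigl((\log q)^{7}(\log\log q)^{-1}\bigr),
\]
and for $j=1,2$ define
\[
E_j=\begin{cases}
\exp\bigl(-c\log x\cdot(\log q)^{-2/3}(\log\log q)^{-4/3}\bigr)(\log x)^j&\text{if }x\le Q_1,\\
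\exp\bigl(-c(\log x\cdot\log q)^{1/2}(\log\log q)^{-1/2}\bigr)&\text{if }Q_1<x\le Q_2,\\
\exp\bigl(-c(\log x)^{4/7}(\log\log x)^{-3/7}\bigr)&\text{if }x>Q_2.
\end{cases}
\]
Then $M(x,\chi)\ll xE_1$ and $\psi(x,\chi)\ll xE_2$ for all primitive characters $\chi$ modulo~$q$.
\end{theorem}

Condition~\eqref{eq:powerful} forces $q\ge16$, so this contains the main theorem of~\cite{BS2}. We deduce it from the following statement, which is weaker than the theorem of~\cite{OAI1}; only its proof is new.

\begin{theorem}\label{thm:half}
Let $\chi$ be a primitive character modulo $q>3$. Then $L(s,\chi)\ne0$ for $\Re s>53/54$. Moreover, with an absolute constant $C$,
\begin{equation}\label{eq:power}
|M(x,\chi)|+|\psi(x,\chi)|\ll x^{0.999}\exp\bigl(C\sqrt{\log qx}\bigr)\qquad(x\ge2).
\end{equation}
\end{theorem}

\section{Applications}

A nonprincipal character modulo $2^\gamma$ coincides with a primitive character whose modulus lies between $4$ and $2^\gamma$. In Green's setting, \eqref{eq:power} therefore gives the following.

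\begin{corollary}
There is an absolute constant $c_1>0$ such that $M(x,\chi)\ll x^{1-1/2000}$ for every nonprincipal character $\chi$ modulo $2^\gamma\le\exp(c_1(\log x)^2)$.
\end{corollary}

\section{Outline of the proof}\label{sec:outline}

We work in $\mathbb Z[e^{2\pi i/3}]$, with norm $\Nm$, sextic residue symbol $\xi_n(m)$ and $\eta(n)=\chi(\Nm n)$. One sum, essentially $\sum_{\Nm m\le X}B(m)T(m)$, is treated in two ways. Here $T(m)$ is a sum of cubic theta coefficients twisted by $\eta(n)\xi_n(m)$, with $\Nm n$ of size $Z$, and $B(m)$ is a sum of sextic Gauss sums with moduli $l$ of norm about $Y$.

Automorphy turns the sextic twist in $T(m)$ into a quadratic one. The quadratic large sieve and Cauchy's inequality then bound the sum. On the other hand, Poisson summation in $m$ produces frequencies $h$ of norm up to about $ZY/X$. The contribution of $h$ resembles
\begin{equation}\label{eq:model}
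\Bigl(\sum_{\Nm n\approx Z}\mu(n)\eta(n)\overline{\xi_n(h)}\Bigr)
\Bigl(\sum_{\Nm l\approx Y}\xi_l(h)\Bigr),
\end{equation}
and the sixth powers $h$ bring out $1/L(z,\eta)$. All of this, including the final passage to a half-plane by a Mellin transform, comes from~\cite{OAI1}.

In~\cite{OAI1} and~\cite{Ji} the other frequencies are controlled through cancellation in the first factor of~\eqref{eq:model}, and this is why zeros must be counted. We bound the first factor trivially and take $Y$ larger than $ZY/X$. The second factor is then a character sum longer than its conductor, so the functional equation makes it small. To use this we must move the Mellin variable $w$ attached to $l$ to $\Re w<0$, where the Euler product linking $n$ and $l$ diverges. Its divergent part, however, is the entire function $L(z+w,\eta)$; see Lemma~\ref{lem:nonprincipal}. As far as we know, this way of removing the zero count is new.

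We also keep the theta calculation short. The multiplier is computed only at primes that divide $m$ exactly once, and Parseval's identity handles the rest; see Lemma~\ref{lem:theta}.

\section{Gauss sums and the cubic theta function}\label{sec:tools}

Let $\cO=\mathbb Z[e^{2\pi i/3}]$ and $\lambda=\sqrt{-3}$. Put
\[
\Nm z=|z|^2,\quad \alpha(z)=z/|z|,\quad
\e(z)=\exp\bigl(2\pi i(z-\bar z)/\lambda\bigr),\quad \Phi(y)=\exp(-2\pi y/\sqrt3).
\]
The lattice $\cO$ is self-dual for the pairing $\e(zw)$, and Poisson summation reads
\begin{equation}\label{eq:poisson}
\sum_{m\in\cO}\Phi(\Nm m/X)\e(mu)=X\sum_{h\in\cO}\Phi\bigl(X\Nm(u+h)\bigr).
\end{equation}

Fix a primitive character $\chi$ modulo $q>3$. Fix also a positive integer $Q$ divisible by $72q$ and by all primes below a large absolute constant, chosen in Lemma~\ref{lem:principal}. Until the end of Section~\ref{sec:zerofree}, implied constants may depend on $\chi$, $Q$ and an arbitrarily small $\eps>0$, whose value may change from line to line.

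An element of $\cO$ is \emph{primary} if it is $1$ modulo $3$. Each ideal coprime to $3$ has exactly one primary generator. Let $\cN$ be the set of primary elements coprime to $Q$. The letters $k,l,n$ denote elements of $\cN$, and $p$ denotes a prime in $\cN$. For $h\ne0$ let $h_\sharp$ be the product of the $p$ dividing $h$. With $\eta(n)=\chi(\Nm n)$, the function
\[
L(z,\eta)=\sum_n\eta(n)\Nm n^{-z}
\]
is $L(z,\chi)L(z,\chi\chi_{-3})$ with finitely many Euler factors removed. Since $q>3$, it is entire and vanishes at every zero of $L(z,\chi)$.

Let $\xi_n(m)=(m/n)_6$ be the sextic residue symbol. It is zero unless $(m,n)=1$, and its square is the cubic symbol. Define
\[
g_l(m)=\sum_{b\bmod l}\xi_l(b)\e(bm/l),\qquad
\fg_j(k)=\frac1{|k|}\sum_{b\bmod k}\xi_k(b)^j\e(b/k)\quad(k\text{ squarefree}).
\]
For squarefree $k$ and $6\nmid j$, the character $\xi_k^j$ is primitive modulo $k$. Put $\tau(n)=|d|\,\fg_2(k)$ if $n=kd^3$ with $k,d\in\cN$ and $k$ squarefree, and $\tau(n)=0$ if $n$ is not of this form.

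The first lemma collects classical facts.

\begin{lemma}\label{lem:classical}
\begin{enumerate}
\item[(i)] For primary $a,b$ we have $(a/b)_3=(b/a)_3$. If $a\ne0$, and $b\equiv1$ modulo $9$ and modulo every prime factor of $a$, then $(a/b)_3=1$.
\item[(ii)] For $h\ne0$, the map $n\mapsto\xi_n(h)$ is a ray class character modulo $Qh_\sharp$. It is nonprincipal unless $h$ is a sixth power.
\item[(iii)] The function $G(n)=|n|^{-1}\sum_{b\bmod n}\e(b^2/n)$ has modulus one and depends only on $n$ modulo $4$. The quotient $R(n,l)=G(nl)/(G(n)G(l))$ equals $\pm1$, is completely multiplicative in each variable, and satisfies $\xi_n(l)=R(n,l)\xi_l(n)$.
\item[(iv)] We have $\fg_1(p)\fg_2(p)=-\alpha(p)G(p)\overline{\xi_p(4)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is cubic reciprocity with its supplements~\cite[Chapter~9]{IR}. Part (ii) is Artin reciprocity for the Kummer extension generated by $h^{1/6}$; see~\cite[Exercises~1 and~2]{CF}. This extension is tamely ramified away from $6$, and an element that is $1$ modulo $72$ is a local sixth power at $2$ and at $\lambda$. Part (iii) is Hecke's reciprocity for quadratic Gauss sums~\cite[Chapter~VIII]{Hecke}, combined with (i); explicitly, $G(n)=\frac12\sum_{b\bmod2}\e(-nb^2/4)$. For (iv), combine the Hasse--Davenport relation $\fg_1\fg_4=\overline{\xi_p(4)}\fg_2\fg_3$ with $\fg_2\fg_4=1$, $\fg_3=G$ and $\fg_2^3=-\alpha$, all evaluated at $p$; see~\cite[Chapters~8 and~9]{IR}.
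\end{proof}

A matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\cO)$ acts on $\mathbb C\times(0,\infty)$ by
\[
\gamma(z,v)=\left(\frac{(az+b)\overline{(cz+d)}+a\bar cv^2}{|cz+d|^2+|c|^2v^2},\ \frac v{|cz+d|^2+|c|^2v^2}\right).
\]
Let $\vartheta$ be the complex conjugate of Kubota's cubic theta function. The next lemma is due to Patterson~\cite[Sections~7 and~8]{Pat}. The expansions at all cusps are listed in~\cite[Section~5 and Appendix~A]{DR}, whose index $\mu$ is our $-\nu/\lambda$.

\begin{lemma}\label{lem:patterson}
\begin{enumerate}
\item[(i)] If $\gamma\equiv I\pmod3$, then $\vartheta\circ\gamma=\overline{(c/a)_3}\,\vartheta$, the symbol being read as $1$ when $c=0$.
\item[(ii)] For every $\gamma\in\mathrm{SL}_2(\cO)$ there is an expansion
\[
\vartheta(\gamma(z,v))=\sigma_\gamma v^{2/3}+\sum_{0\ne\nu\in\lambda^{-3}\cO}t_\gamma(\nu)\,vK_{1/3}\bigl(4\pi|\nu|v/\sqrt3\bigr)\e(\nu z).
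\]
If $t_\gamma(\nu)\ne0$, then $9\nu=\kappa nd^3$ with $\kappa\mid Q$, $n\in\cN$ squarefree and $d\in\cO$, and $t_\gamma(\nu)\ll|d|$.
\item[(iii)] The function $t_I$ is supported on $\frac13\cO$, and $t_I(n/3)=3^{5/2}\,\overline{\xi_n(-3)}\,\tau(n)$ for $n\in\cN$.
\end{enumerate}
\end{lemma}

Finally, we need Heath-Brown's quadratic large sieve~\cite{HB}, as extended to number fields by Goldmakher and Louvel~\cite[Theorem~1.1]{GL}. The form below is the case of the quadratic residue symbols of $\cO$; by Lemma~\ref{lem:classical}(iii), the symbol may be inverted after splitting into classes modulo $4$.

\begin{lemma}\label{lem:sieve}
For $K,M\ge1$ and complex numbers $u_n$, with $k$ and $n$ squarefree,
\[
\sum_{\Nm k\le K}\Bigl|\sum_{\Nm n\le M}u_n\xi_k(n)^3\Bigr|^2\ll(K+M)^{1+\eps}\sum_{\Nm n\le M}|u_n|^2.
\]
\end{lemma}

\section{Bounds on twisted theta sums}

Put $W(y)=\sqrt y\,K_{1/3}(2\sqrt y)$ for $y>0$.

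\begin{lemma}\label{lem:theta}
Let $K,Z\ge1$ and let $r\in\cO$ be a nonzero multiple of $Q$. Let $k$ run over the squarefree elements of $\cN$ coprime to $r$ with $\Nm k\le K$. For each $k$ let $f_k$ be a function on $\cN$ with period $r$ and $|f_k|\le1$. Then
\[
\sum_k\Bigl|\sum_nf_k(n)\tau(n)\overline{\alpha(n)}\xi_k(n)W(\Nm n/Z)\Bigr|^2
\ll Z\,\Nm r\cdot M_*^{1+\eps},
\]
where $M_*=K+(K\Nm r)^2/Z$.
\end{lemma}

\begin{proof}
\textsc{Step 1}: \emph{additive twists.}
Let $v^2=27/(4\pi^2Z)$. By Lemma~\ref{lem:patterson}(ii),
\[
S(u):=-\frac{\partial\vartheta}{\partial\bar z}(u,v)
=\sum_\nu t_I(\nu)\overline{\alpha(\nu)}W\bigl(\Nm(3\nu)/Z\bigr)\e(\nu u).
\]
Extend $f_k(n)\xi_n(-3)$ by zero to $\cO$. The result has period $r$, so it is a linear combination of the functions $\e(jn/r)$, $j\bmod r$, with coefficients of $\ell^2$-norm at most $1$. Expand the primitive character $\xi_k$ by Gauss sums. By Lemma~\ref{lem:patterson}(iii) and Cauchy's inequality, the $k$th term in the statement is at most
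\begin{equation}\label{eq:parseval}
\sum_{j\bmod r}|U_{k,j}|^2,\qquad
U_{k,j}=\frac1{|k|}\sum_{y}\overline{\xi_k(y)}\,S\Bigl(\frac{3j}r+\frac{3y}k\Bigr).
\end{equation}
Here $y$ runs over a reduced residue system modulo $k$ that contains $1$.

\smallskip
\textsc{Step 2}: \emph{reflection.}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\cO)$ with $c\ne0$ we have
\[
\gamma^{-1}\Bigl(\frac ac+z,v\Bigr)=\Bigl(-\frac dc-\frac{\bar z}{c^2(|z|^2+v^2)},\ \frac v{|c|^2(|z|^2+v^2)}\Bigr).
\]
Apply $\vartheta\circ\gamma$ and differentiate in $\bar z$ at $z=0$. The second coordinate is stationary there, so the constant term disappears. With $M_c=3v^2|c|^4/(4\pi^2)$ we obtain
\begin{equation}\label{eq:reflect}
S(a/c)=\frac1{c^2v^2}\sum_\nu t_\gamma(\nu)\alpha(\nu)W(\Nm\nu/M_c)\e(-\nu d/c).
\end{equation}
Note that $M_c\asymp|c|^4/Z$ and $|cv|^{-2}\asymp(Z/M_c)^{1/2}$.

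\smallskip
\textsc{Step 3}: \emph{the multiplier.}
Write $3j/r=a_0/c_0$ in lowest terms, with $c_0$ in a fixed set of generators of the ideals dividing $r$. Choose $\delta$ in a fixed reduced residue system modulo $c_0$, and $y'\in\cO$, such that
\[
a_0k^2\delta\equiv1\pmod{c_0},\qquad 27c_0^2yy'\equiv1\pmod k.
\]
Put
\[
a_y=a_0k+3c_0y,\qquad c=c_0k,\qquad d_y=\delta k+9c_0y'.
\]
Then $a_y/c=3j/r+3y/k$ and $a_yd_y\equiv1\pmod c$. Let $\gamma_y\in\mathrm{SL}_2(\cO)$ have first column $(a_y,c)$ and lower right entry $d_y$. Since $a_yd_y$ modulo $3c_0$ does not depend on $y$, neither does $\gamma_y$ modulo $3$.

The first column of $\gamma_y\gamma_1^{-1}$ is $(A,c\Delta)$, where $\Delta=d_1-d_y\in9c_0\cO$ and $A=1+a_y\Delta$. Modulo $k$ we have $A\equiv a_yd_1\equiv ya_1d_1\equiv y$. For $y\ne1$ we have $\Delta\ne0$, and Lemma~\ref{lem:classical}(i) gives
\[
(c\Delta/A)_3=(c_0\Delta/A)_3\,(k/A)_3=(A/k)_3=\xi_k(y)^2.
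\]
Hence $t_{\gamma_y}=\overline{\xi_k(y)}^{\,2}t_{\gamma_1}$ for all $y$, by Lemma~\ref{lem:patterson}(i).

Insert~\eqref{eq:reflect} into $U_{k,j}$ and use $\e(-\nu d_y/c)=\e(-\nu\delta/c_0)\e(-9\nu y'/k)$. The sum over $y$ becomes the quadratic Gauss sum
\[
\sum_y\overline{\xi_k(y)}^{\,3}\e(-9\nu y'/k),
\]
which is $\xi_k(9\nu)^3$ times a number of modulus $|k|$ independent of $\nu$. Therefore
\begin{equation}\label{eq:dual}
U_{k,j}\ll(Z/M_c)^{1/2}\Bigl|\sum_\nu u(\nu)\xi_k(9\nu)^3W(\Nm\nu/M_c)\Bigr|,
\end{equation}
where $u(\nu)=t_\gamma(\nu)\alpha(\nu)\e(-\nu\delta/c_0)$. Here $\gamma$ is a fixed representative of the class of $\gamma_1$ modulo $3$; this replacement costs only a cube root of unity.

\smallskip
\textsc{Step 4}: \emph{the large sieve.}
There are $O(\Nm r)$ triples $(c_0,\delta,\gamma)$. For a given $k$, each triple arises from at most nine $j$, because $\delta$ determines $a_0$ modulo $c_0$. It therefore suffices to fix a triple and show that the right side of~\eqref{eq:dual} has $\ell^2$-norm over $k$ at most $O(Z^{1/2}M_*^{1/2+\eps})$.

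The coefficients $u(\nu)$ are now independent of $k$. Put
\[
\Sigma_k(M)=\sum_{\Nm\nu\le M}u(\nu)\xi_k(9\nu)^3\qquad(M\ge1/27).
\]
Write $9\nu=\kappa nd^3$ as in Lemma~\ref{lem:patterson}(ii), and apply Lemma~\ref{lem:sieve} to the sum over $n$ for each $\kappa$ and $d$. Minkowski's inequality gives
\[
\|\Sigma_k(M)\|_2\ll(K+M)^{1/2+\eps}\sum_{0<\Nm d\ll M}|d|\Bigl(\frac M{|d|^6}\Bigr)^{1/2}
\ll M^{1/2}(K+M)^{1/2+2\eps}.
\]
We have $y^{3/2}W'(y)\ll(1+y)^{-1}$ and $M_c\ll M_*$. By partial summation, the right side of~\eqref{eq:dual} is thus
\[
\ll Z^{1/2}\int_{1/27}^\infty\frac{|\Sigma_k(M)|}{M^{1/2}(1+M/M_*)}\,\frac{dM}M .
\]
A second use of Minkowski's inequality gives the required bound.
\end{proof}

\begin{corollary}\label{cor:theta}
Let $X\ge Z\ge1$, and let $f$ be a function on $\cN$ with period $Q$ and $|f|\le1$. Put $T(m)=\sum_nf(n)\tau(n)\overline{\alpha(n)}\xi_n(m)W(\Nm n/Z)$. Then
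\[
\sum_{m\in\cO}\Phi(\Nm m/X)|T(m)|^2\ll X^{2+\eps}.
\]
\end{corollary}

\begin{proof}
By dyadic decomposition it is enough to bound $\sum_{\Nm m\le X}|T(m)|^2$. Clearly $T(0)\ll1$. For $m\ne0$ write $m=km_0$, where $k$ is the product of the $p$ that divide $m$ exactly once. Fix $m_0$ and apply Lemma~\ref{lem:theta} with
\[
r=Q(m_0)_\sharp,\qquad K=X/\Nm m_0,\qquad f_k(n)=f(n)R(n,k)\xi_n(m_0),
\]
as Lemma~\ref{lem:classical}(ii) and (iii) permit. Every $p$ that divides $m_0$ does so at least twice. Hence $\Nm r\ll\Nm m_0^{1/2}$ and $ZM_*\ll X^2/\Nm m_0$, so $m_0$ contributes $O(X^{2+\eps}\Nm m_0^{-1/2})$. For the same reason $\sum_{m_0}\Nm m_0^{-1/2-\eps}$ converges.
\end{proof}

\section{Bounds on Dirichlet series}

Put $\beta(n)=\eta(n)\overline{G(n)}\xi_n(-4)\tau(n)\overline{\alpha(n)}$. For $h\in\cO$ define
\begin{gather*}
C_h(n,l)=\frac{\beta(n)R(n,l)}{|n|\,\Nm l}\sum_{m\bmod nl}\xi_n(m)g_l(m)\e\Bigl(-\frac{hm}{nl}\Bigr),\\
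D_h(z,w)=\sum_{n,l}C_h(n,l)\,\Nm n^{-z}\,\Nm l^{-w}.
\end{gather*}
Let $D_{h,p}$ be the part of this series in which $n$ and $l$ are powers of $p$. Substituting $m\mapsto ma^6$ shows that $D_{ha^6,p}=D_{h,p}$ when $p\nmid a$. Throughout this section $P=\Nm p$.

\begin{lemma}\label{lem:euler}
For $\Re z,\Re w\ge1+\eps$, the sum of the absolute values of the terms of $D_h$ is bounded uniformly in $h\in\cO$, and $D_h=\prod_pD_{h,p}$. If $p\nmid h$, then
\begin{equation}\label{eq:good}
D_{h,p}=\frac1{1-x_p}-y_p,\qquad x_p=\xi_p(h)P^{-w},\quad y_p=\eta(p)\overline{\xi_p(h)}P^{-z}.
\end{equation}
If $p\mid h$, then $D_{h,p}$ converges for $\Re z\ge11/12$ and all $w$, and there
\begin{equation}\label{eq:bad}
D_{h,p}-1\ll P^{\theta-\Re(z+w)}+P^{2-3\Re z}\bigl(1+P^{1/2-\Re w}\bigr).
\end{equation}
Here $\theta=1$ if $p^2\mid h$, $\theta=0$ otherwise, and the implied constant is absolute.
\end{lemma}

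\begin{proof}
Let $n=n_1n_2$ and $l=l_1l_2$ with $(n_1l_1,n_2l_2)=1$, and put $\rho=\xi_{n_1}(n_2)\xi_{n_2}(n_1)$. We have
\[
g_l(m)=\xi_{l_1}(l_2)\xi_{l_2}(l_1)g_{l_1}(m)g_{l_2}(m),\qquad
g_l(am)=\overline{\xi_l(a)}g_l(m)\quad\text{if }(a,l)=1.
\]
Substitute $m=m_1n_2l_2+m_2n_1l_1$. The sum defining $C_h(n,l)$ becomes the product of the sums for $(n_1,l_1)$ and $(n_2,l_2)$, times
\[
\rho\,\xi_{n_1}(l_2)\overline{\xi_{l_2}(n_1)}\,\xi_{n_2}(l_1)\overline{\xi_{l_1}(n_2)}=\rho\,R(n_1,l_2)R(n_2,l_1).
\]
The two signs cancel the cross terms of $R(n,l)$. The Chinese remainder theorem also gives $\tau(n)=\rho^2\tau(n_1)\tau(n_2)$, and $\rho^3=R(n_1,n_2)$ cancels the cross term of $\overline{G(n)}$. Hence $C_h(n,l)=C_h(n_1,l_1)C_h(n_2,l_2)$.

Fourier inversion and Lemma~\ref{lem:classical}(iv) give
\[
C_h(1,p^j)=\xi_p(h)^j\quad(j\ge1),\qquad
C_h(p,1)=\beta(p)\fg_1(p)\overline{\xi_p(-h)}=-\eta(p)\overline{\xi_p(h)}.
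\]
Now let $i\ge1$. If $j\ge2$, then $g_{p^j}(m)=0$ for $p\nmid m$, so $C_h(p^i,p^j)=0$. If $j\in\{0,1\}$, then
\[
|C_h(p^i,p^j)|=\frac{|\tau(p^i)|}{P^{(i+j)/2}}\,
\Biggl|\sum_{\substack{m\bmod p^{i+j}\\ p\nmid m}}\xi_p(m)^{i-j}\e(-hm/p^{i+j})\Biggr|.
\]
This vanishes unless $p^{i+j-1}\mid h$, which proves~\eqref{eq:good}.

Suppose that $p\mid h$. The same formula gives $|C_h(p,p)|\le P^\theta$. Since $\tau(p^2)=0$ and $|\tau(p^i)|\le P^{i/6}$, the only other nonconstant terms have $i\ge3$, $j\le1$ and $|C_h(p^i,p^j)|\le P^{2i/3+j/2}$. This proves~\eqref{eq:bad}.

For $\Re z,\Re w\ge1+\eps$, these bounds show that the absolute values of the terms of $D_{h,p}$ sum to $1+O(P^{-1-\eps})$. The first assertion follows.
\end{proof}

The next lemma takes the place of all zero counting.

\begin{lemma}\label{lem:nonprincipal}
Suppose that $h$ is not a sixth power and $\Re z=1+\eps$. Then $D_h(z,w)$ continues holomorphically to $\Re w\ge-1/2$, with polynomial growth, and
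\[
D_h(z,w)\ll\Nm h^{1+\eps}(1+|z|+|w|)^4\qquad(\Re w=-1/2).
\]
\end{lemma}

\begin{proof}
Let $L_h(w)=\sum_l\xi_l(h)\Nm l^{-w}$. For $p\nmid h$ we have $x_py_p=\eta(p)P^{-z-w}$. Multiplying~\eqref{eq:good} by $(1-x_p)(1-x_py_p)$ therefore gives
\[
D_h(z,w)=L_h(w)L(z+w,\eta)\prod_{p\nmid h}\bigl(1-y_p+x_py_p^2-x_p^2y_p^2\bigr)
\prod_{p\mid h}D_{h,p}\bigl(1-\eta(p)P^{-z-w}\bigr).
\]
Let $\Re w\ge-1/2$. The factors of the first product are $1+O(P^{-1-\eps})$, so it is holomorphic and bounded. By~\eqref{eq:bad}, the factors of the second are $O(P^{\theta/2})$, so it is $O(\Nm h^\eps\,\Nm(h/h_\sharp)^{1/2})$. Also $L(z+w,\eta)\ll(1+|z+w|)^2$.

By Lemma~\ref{lem:classical}(ii), $L_h$ is a nonprincipal Hecke $L$-function modulo $Qh_\sharp$. It is therefore entire, with polynomial growth in strips. On $\Re w=-1/2$, the functional equation bounds the associated primitive $L$-function by $O(\Nm\mathfrak f\,(1+|w|)^2)$, where $\mathfrak f$ is the conductor. An Euler factor removed at a prime $\mathfrak p\nmid\mathfrak f$ contributes at most $1+\Nm\mathfrak p^{1/2}\le\Nm\mathfrak p$. Hence $L_h(w)\ll\Nm h_\sharp\,(1+|w|)^2$ on this line, and the lemma follows.
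\end{proof}

Let $\zeta_\cO$ be the Dedekind zeta function of $\mathbb Q(\sqrt{-3})$. The nonzero sixth powers $h=a^6$ correspond bijectively to the nonzero ideals $(a)$.

\begin{lemma}\label{lem:principal}
For $\Re z,\Re w>1$ and $\Re v>1/6$ we have
\[
\sum_{(a)}D_{a^6}(z,w)\,\Nm a^{-6v}=\frac{\zeta_\cO(w)\zeta_\cO(6v)}{L(z,\eta)}\,\cH(z,w,v),
\]
where $\cH$ is holomorphic, bounded and nowhere zero for $\Re z,\Re w\ge11/12$, $\Re v\ge1/8$.
\end{lemma}

\begin{proof}
Since $D_{a^6,p}$ depends only on the power of $p$ in $a$, the left side is an Euler product. A prime $\mathfrak p\mid Q$ contributes the harmless factor $1-\Nm\mathfrak p^{-w}$ to $\cH$.

For $p\in\cN$ put $x_p=P^{-w}$, $y_p=\eta(p)P^{-z}$ and $u_p=P^{-6v}$. In the stated region each has modulus at most $P^{-3/4}$, and~\eqref{eq:bad} gives $D_{h,p}=1+O(P^{-3/4})$ for $p\mid h$. The Euler factor at $p$ is thus
\[
\sum_{j\ge0}D_{p^{6j},p}\,u_p^j=1+x_p-y_p+u_p+O(P^{-3/2}).
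\]
The factor of $\cH$ is $(1-x_p)(1-u_p)/(1-y_p)$ times this, and so equals $1+O(P^{-3/2})$ with an absolute constant. It is nonzero once $Q$ contains all primes below a suitable absolute bound.
\end{proof}

\section{The zero-free region}\label{sec:zerofree}

We now prove the first assertion of Theorem~\ref{thm:half}. Fix a smooth function $V\ge0$ supported on $[1,2]$ and not identically zero. For $Z\ge1$ put
\[
Y=Z^{5/9},\qquad X=Z^{10/9},\qquad H=\frac{\sqrt3\,ZY}{2\pi X}\asymp Z^{4/9},
\]
and consider
\[
J=\frac{Z^{1/2}}X\sum_{m\in\cO}\Phi\Bigl(\frac{\Nm m}X\Bigr)\sum_{n,l}\beta(n)R(n,l)\xi_n(m)g_l(m)\,W\Bigl(\frac{\Nm n}Z\Bigr)V\Bigl(\frac{\Nm l}Y\Bigr).
\]

\subsection*{The upper bound}
Restrict $l$ to one class modulo $4$. The inner sum is then $B(m)T(m)$, with $T$ as in Corollary~\ref{cor:theta} and $B(m)=\sum_lV(\Nm l/Y)g_l(m)$.

Now $B(m)$ is a combination, with bounded coefficients, of $O(Y^2)$ characters $\e(mb/l)$. The fractions $b/l$ are reduced, so they and their translates by $\cO$ are at least $1/(2Y)$ apart. Expanding the square and using~\eqref{eq:poisson} with $X=Y^2$, we get
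\[
\sum_m\Phi(\Nm m/X)|B(m)|^2\ll XY^2.
\]
Cauchy's inequality and Corollary~\ref{cor:theta} now give
\begin{equation}\label{eq:upper}
J\ll Z^{1/2}YX^{1/2+\eps}\ll Z^{29/18+2\eps}.
\end{equation}

\subsection*{Poisson summation}
Expand $\xi_n(m)g_l(m)$ in additive characters modulo $nl$ and apply~\eqref{eq:poisson}. This yields $J=\sum_{h\in\cO}J_h$, where
\[
J_h=\sum_{n,l}C_h(n,l)\,K_{1/3}\bigl(2\sqrt{\Nm n/Z}\bigr)\,V\Bigl(\frac{\Nm l}Y\Bigr)\Phi\Bigl(\frac{X\,\Nm h}{\Nm(nl)}\Bigr).
\]
Since $K_{1/3}(2\sqrt y)$ and $V(y)$ are $O(y^{-1-\eps})$, Lemma~\ref{lem:euler} gives $J_0\ll(ZY)^{1+\eps}$. This is smaller than the bound~\eqref{eq:upper}.

For $h\ne0$, Mellin inversion of the three weights gives
\begin{equation}\label{eq:mellin}
J_h=\frac1{(2\pi i)^3}\iiint D_h(z,w)\,Z^zY^w(H/\Nm h)^v\,\Omega(z,w,v)\,dz\,dw\,dv.
\end{equation}
The integrals are over $\Re z=\Re w=1+\eps$ and any line $\Re v>0$, and
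\[
\Omega(z,w,v)=\tfrac12\Gamma(z+v+\tfrac16)\Gamma(z+v-\tfrac16)\Gamma(v)\int_1^2V(y)y^{w+v-1}\,dy.
\]
On all the contours below, $\Omega$ decays faster than any power of $1+|z|+|w|+|v|$.

\subsection*{Frequencies that are not sixth powers}
Take $\Re v=2+2\eps$ in~\eqref{eq:mellin} and move $w$ to $\Re w=-1/2$. By Lemma~\ref{lem:nonprincipal}, these frequencies contribute
\[
\ll Z^{1+\eps}Y^{-1/2}H^{2+2\eps}\sum_{h\ne0}\Nm h^{-1-\eps}\ll Z^{29/18+2\eps}.
\]

\subsection*{Sixth powers}
Take $\Re v=1/6+\eps$, sum over $h=a^6\ne0$ and apply Lemma~\ref{lem:principal}. Move $w$ to $\Re w=11/12$. In the residue at $w=1$, move $v$ to $\Re v=1/8$. The variable $z$ stays on $\Re z=1+\eps$, where $1/L(z,\eta)$ is bounded. The two shifted integrals are
\[
\ll Z^{1+\eps}\bigl(Y^{11/12}H^{1/6+\eps}+YH^{1/8}\bigr)\ll Z^{29/18+2\eps}.
\]
The residue at $w=1$, $v=1/6$ is a positive constant times $YH^{1/6}F(Z)$, where
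\[
F(Z)=\frac1{2\pi i}\int_{\Re z=1+\eps}\frac{\Psi(z)}{L(z,\eta)}Z^z\,dz,\qquad
\Psi(z)=\cH(z,1,\tfrac16)\,\Omega(z,1,\tfrac16).
\]
The function $\Psi$ is holomorphic and nowhere zero for $\Re z>11/12$.

\subsection*{Conclusion}
Since $YH^{1/6}\asymp Z^{17/27}$ and $\frac{29}{18}-\frac{17}{27}=\frac{53}{54}$, comparison with~\eqref{eq:upper} gives
\[
F(Z)\ll Z^{53/54+\eps}\qquad(Z\ge1).
\]
The integral defining $F$ makes sense for all $Z>0$ and may be taken over any line $\Re z>1$. In particular $F(Z)\ll Z^3$ for $Z\le1$. Hence $\int_0^\infty F(Z)Z^{-z-1}dZ$ is holomorphic for $53/54<\Re z<3$. By Mellin inversion,
\[
L(z,\eta)\int_0^\infty F(Z)Z^{-z-1}\,dZ=\Psi(z)
\]
for $1<\Re z<3$, and therefore throughout the larger strip. As $\Psi$ does not vanish there, neither does $L(z,\eta)$, and so neither does $L(z,\chi)$. \qed

\section{Proof of Theorem~\ref{thm:main}}

Implied constants are absolute again. The constants of Section~\ref{sec:zerofree} depend on $\chi$, but we use only the conclusion that there are no zeros.

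We first prove~\eqref{eq:power} by Littlewood's classical argument. Let $t$ be real, put $\ell=\log(q(|t|+3))$, and consider discs centred at $2+it$.

In the disc of radius $1.015$, the function $\log L(s,\chi)$ is holomorphic by Section~\ref{sec:zerofree}. Its real part is at most $O(\ell)$, because $|L(s,\chi)|\le2q|s|$ for $\Re s\ge1/2$. By the Borel--Carath\'eodory lemma, $\log L(s,\chi)\ll\ell$ in the disc of radius $1.01$. The Euler product gives $\log L(s,\chi)\ll1$ in the disc of radius $0.999$. Since
\[
\frac{\log(1.002/0.999)}{\log(1.01/0.999)}<\frac12,
\]
the three circles theorem gives $\log L(s,\chi)\ll\ell^{1/2}$ in the disc of radius $1.002$. Using Cauchy's estimate for the derivative, we conclude that
\[
\Bigl|\frac1{L(s,\chi)}\Bigr|+\Bigl|\frac{L'}L(s,\chi)\Bigr|\le\exp\bigl(O(\ell^{1/2})\bigr)
\qquad(s=\sigma+it,\ 0.999\le\sigma\le3).
\]
Perron's formula on the line $\sigma=1+1/\log x$, truncated at height $x$, represents $M(x,\chi)$ and $\psi(x,\chi)$ with error $O(\log^2x)$; see~\cite[Corollary~5.3]{MV}. Moving the line to $\sigma=0.999$ gives~\eqref{eq:power}. This completes the proof of Theorem~\ref{thm:half}.

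Now let $q\ge16$, so that $\log\log q\ge1$ and $Q_1,Q_2\ge q$.

If $\log x<(\log q)^{2/3}$, then $x\le Q_1$ and $E_j\gg1$. The trivial bounds $M(x,\chi)\ll x$ and $\psi(x,\chi)\ll x$ suffice.

If $\log x\ge(\log q)^{2/3}$, then $\sqrt{\log qx}\ll(\log x)^{3/4}$, and~\eqref{eq:power} shows that both sums are $O(x^{1-c})$. In each of the three ranges $E_j\ge x^{-c}$; in the last two this uses $x\ge q$. Theorem~\ref{thm:main} follows. \qed

\begin{thebibliography}{99}

\bibitem{Banks} W.~D.~Banks,
``The Alp\"oge--Claude proof of the Riemann hypothesis.'' Preprint, arXiv:2612.09198.

\bibitem{BS1} W.~D.~Banks and I.~E.~Shparlinski,
``Bounds on short character sums and $L$-functions for characters with a smooth modulus.'' arXiv:1605.07553.

\bibitem{BS2} W.~D.~Banks and I.~E.~Shparlinski,
``Sums with the M\"obius function twisted by characters with powerful moduli.''
\emph{Trans.\ Amer.\ Math.\ Soc.} 373 (2020), 249--272; arXiv:1801.10276.

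\bibitem{CF} J.~W.~S.~Cassels and A.~Fr\"ohlich (eds.),
\emph{Algebraic number theory.} Academic Press, London, 1967.

\bibitem{DR} A.~Dunn and M.~Radziwi\l\l,
``Bias in cubic Gauss sums: Patterson's conjecture.''
\emph{Ann.\ of Math.} 200 (2024), 967--1057; arXiv:2109.07463.

\bibitem{GL} L.~Goldmakher and B.~Louvel,
``A quadratic large sieve inequality over number fields.''
\emph{Math.\ Proc.\ Cambridge Philos.\ Soc.} 154 (2013), 193--212.

\bibitem{Green} B.~Green,
``On (not) computing the M\"obius function using bounded depth circuits.''
\emph{Combin.\ Probab.\ Comput.} 21 (2012), 942--951.

\bibitem{HB} D.~R.~Heath-Brown,
``A mean value estimate for real character sums.''
\emph{Acta Arith.} 72 (1995), 235--275.

\bibitem{Hecke} E.~Hecke,
\emph{Lectures on the theory of algebraic numbers.} Springer, New York, 1981.

\bibitem{IR} K.~Ireland and M.~Rosen,
\emph{A classical introduction to modern number theory.} 2nd ed., Springer, New York, 1990.

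\bibitem{Iwan} H.~Iwaniec,
``On zeros of Dirichlet's $L$ series.''
\emph{Invent.\ Math.} 23 (1974), 97--104.

\bibitem{Ji} X.~Ji,
``Proof of the quasi Riemann hypothesis using $\mathbb Q[i]$.'' Preprint, arXiv:2611.16665.

\bibitem{Kin} S.~Kintali,
``A short proof of the quasi-Riemann hypothesis.'' Manuscript, 7 October 2026.

\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan,
\emph{Multiplicative number theory I. Classical theory.} Cambridge University Press, Cambridge, 2007.

\bibitem{OAI1} OpenAI,
``The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$.'' Preprint, 30 September 2026, \url{github.com/openai/math}.

\bibitem{OAI2} OpenAI,
``The quasi-Riemann hypothesis'' (alternate $11/12$ proof). Preprint, 5 October 2026, \url{github.com/openai/math}.

\bibitem{Pat} S.~J.~Patterson,
``A cubic analogue of the theta series.''
\emph{J.\ Reine Angew.\ Math.} 296 (1977), 125--161.

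\end{thebibliography}
\end{document}
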